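# A short proof of the Zhu–Wakin theorem on multiband prolate matrices and DPSS dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Wakin proved that the eigenvalues of a multiband prolate matrix cluster exponentially at 0 and 1. They also proved that the modulated DPSS dictionary nearly spans the optimal subspace, and that it approximates every in-band sinusoid with exponentially small error. Their proof rests on Slepian's asymptotic analysis of the discrete prolate spheroidal functions. We prove all three statements, including the single-band clustering that they quote from Slepian, by three short arguments using only Parseval's identity, calculus and linear algebra. The resulting bounds are at least as strong as theirs, and several are stronger.

## 1. Introduction

### Notation

Frequencies lie on the circle $\mathbb T=\mathbb R/\mathbb Z$. For $t\in\mathbb T$, $x\in\mathbb C^N$ and measurable $S\subset\mathbb T$, put
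$$
e_t=(e^{2\pi i nt})_{n=0}^{N-1},\qquad \hat x(t)=e_t^*x,\qquad B_S=\int_S e_te_t^*\,dt .
$$
Thus $x^*B_Sx=\int_S|\hat x|^2$. Write $\lambda_0(S)\ge\dots\ge\lambda_{N-1}(S)$ for the eigenvalues of $B_S$, and set $\lambda_l(S)=0$ for $l\ge N$. Since $B_S+B_{S^c}=\mathrm{Id}$, we have $0\le B_S\le \mathrm{Id}$ and
$$
1-\lambda_l(S)=\lambda_{N-1-l}(S^c)\qquad(0\le l<N).\tag{1}
$$

Let $S$ be the union of disjoint arcs $I_1,\dots,I_J$, the *bands*, of lengths $w_j=2W_j>0$. The eigenvectors of $B_{I_j}$ are the discrete prolate spheroidal sequence (DPSS) vectors of half-bandwidth $W_j$, modulated to the centre of $I_j$. Let $E_j(k)$ be the span of the first $k$ of them. The *multiband modulated DPSS dictionary* with sizes $k_1,\dots,k_J$ spans
$$
\Psi=E_1(k_1)+\dots+E_J(k_J).
$$
Let $\Phi_r$ be the span of the first $r$ eigenvectors of $B_S$. For $\epsilon>0$, put
$$
k_j^-=\lfloor(1-\epsilon)Nw_j\rfloor+1,\qquad k_j^+=\lceil(1+\epsilon)Nw_j\rceil,\qquad K^\pm=\sum_j k_j^\pm ,
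$$
and let $\Psi^\pm$ be the space $\Psi$ with sizes $k_j^\pm$. As in [ZW], statements involving $k_j^-$ assume $\epsilon<1$, and those involving $k_j^+$ assume $(1+\epsilon)|S|<1$.

### The theorem

The three parts below correspond to the three contributions announced in [ZW].

**Theorem.** *Fix the bands and $\epsilon$. There are $C,c>0$ such that the following hold for all large $N$.*

**(A) Clustering.** *We have $1-\lambda_l(S)\le Ce^{-cN}$ for $l<K^-$, and $\lambda_l(S)\le Ce^{-cN}$ for $l\ge K^+$.*

**(B) Near nesting.** *Every unit vector $x\in\Psi^-$ satisfies $\operatorname{dist}(x,\Phi_{K^+})^2\le Ce^{-cN}$. Every unit vector $x\in\Phi_{K^-}$ satisfies $\operatorname{dist}(x,\Psi^+)^2\le Ce^{-cN}$.*

**(C) Uniform approximation.** *Every $f\in S$ satisfies $\operatorname{dist}(e_f,\Psi^+)^2\le Ce^{-cN}$.*

In [ZW], part (A) is Theorem 3.4, part (B) is Theorem 3.6 and Corollary 3.8, and part (C) is Theorem 3.9 and Corollary 3.10. That paper also expresses the constants in terms of unspecified single-band constants. Section 5 recovers these finer statements.

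### Previous work

Zhu and Wakin quote the case $J=1$ of (A) as their Lemma 2.3. It comes from Slepian's asymptotics [S], obtained through a commuting differential operator. They pass to several bands using approximate eigenvectors, trace inequalities and a near-orthogonality lemma of Davenport and Wakin [DW]. For (C) they also need Slepian's asymptotic formulas for the eigenfunctions, in several ranges of index and frequency.

Later non-asymptotic results avoid Slepian's analysis but do not give the theorem.

- Karnik, Romberg and Davenport [KRD] for one band, and Gomez, Huber and Mayeli [GHM] for several, use displacement rank and Zolotarev numbers. Their bounds are much better than ours near the index $N|S|$. At the indices $K^\pm$, however, they give only $e^{-cN/\log N}$.
- Boulsane, Bourguiba and Karoui [BBK] obtain exponential decay for one band, but only beyond about $2.13$ times the index $2NW$.
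- Zhu, Karnik, Wakin, Davenport and Romberg [ROAST] pass from mean-square to uniform approximation by a derivative bound. This takes a square root of the error, and so halves the exponent.

For the continuous-time operator, Kulikov [K1, K2] and Kulikov and Dam Larsen [KL] prove exponential clustering at 1. The exponent in [K2, KL] has the sharp order.

### What is new

The contribution is a short, self-contained proof. The asymptotic analysis is replaced by the single chain of inequalities (3), which treats any number of bands and both ends of the spectrum. Parts (B) and (C) then follow from two inequalities valid for every $N$. The proof also improves the bounds of [ZW]:

- The bound for eigenvalues near 1 loses its factor $N^2$, and its exponent doubles.
- The angle bounds lose their factors of $N$.
- The factor $N^{5/2}$ in the uniform approximation bound becomes $N^2$, with the same exponent.

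The ingredients have precedents. Bounding eigenvalues by forcing samples to vanish goes back to Landau (see [L]). Oversampling to make room for a decaying factor is the device of Helms and Thomas [HT]. The closest relative of Section 2 that I know is [K2], which builds almost biorthogonal trial functions from damped sinc functions. Here no trial basis has to be built or shown to be well conditioned. Lemma 3 is a Nikolskii-type inequality. Such inequalities are known for exponential sums (see Erdélyi [E]), and I claim no priority for its statement.

## 2. Clustering

Let $G=\{0,\frac1M,\dots,\frac{M-1}M\}\subset\mathbb T$. If $q$ is a polynomial of degree less than $M$ in $e^{-2\pi it}$ with coefficient vector $v$, then Cauchy–Schwarz and the discrete Parseval identity give
$$
|q(f)|^2\le M\|v\|^2=\sum_{t\in G}|q(t)|^2\qquad(f\in\mathbb T).\tag{2}
$$

**Lemma 1.** *Let $S$ be a union of at most $J$ disjoint arcs, let $0<\eta\le1$, and put $\theta=2N\exp(-\eta^3N/(13J^2))$. For every $N$,*
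$$
\begin{aligned}
\lambda_l(S)&\le\theta &&\text{if } l\ge N(|S|+\eta)+J+1,\\
1-\lambda_l(S)&\le\theta &&\text{if } 0\le l\le N(|S|-\eta)-J-2 .
\end{aligned}
$$

*Proof.* Take $m=\lceil\eta N/2\rceil$, $M=N+m\le 2N$ and $\delta=\eta/(8J)$. Let $Z$ be the set of points of $G$ at distance less than $\delta$ from $S$. An arc of length $w$ contains at most $Mw+1$ points of $G$, so
$$
\#Z\le M(|S|+2J\delta)+J\le N(|S|+\eta)+J+1 .
$$

Let $x$ be a unit vector with $\hat x=0$ on $Z$, and let $f\in S$. The polynomial
$$
q(t)=\hat x(t)\left(\frac{1+e^{-2\pi i(t-f)}}2\right)^{m}
$$
has degree less than $M$, and $q(f)=\hat x(f)$. On $Z$ its first factor vanishes. On $G\setminus Z$ its second factor has modulus $|\cos\pi(t-f)|^m\le\cos^m(\pi\delta)$. Applying (2) to $q$, and then the identity in (2) to $\hat x$, gives
$$
|\hat x(f)|^2\le\sum_{t\in G}|q(t)|^2\le\cos^{2m}(\pi\delta)\sum_{t\in G}|\hat x(t)|^2=M\cos^{2m}(\pi\delta).\tag{3}
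$$
The right side is at most $\theta$, because $\cos u\le e^{-u^2/2}$ on $[0,\pi/2]$ and $\pi^2/128>1/13$.

Integrating over $f\in S$ shows that $x^*B_Sx\le\theta$ for all unit vectors in a subspace of codimension at most $\#Z$. The min–max principle gives the first claim. The second follows from the first, applied to $S^c$, and (1). ∎

**Proof of (A).** Take $\eta=\epsilon|S|/2$. Then
$$
K^+\ge N(|S|+2\eta),\qquad K^--1\le N(|S|-2\eta)+J-1 .
$$
So Lemma 1 applies to both ranges of $l$ once $\eta N\ge2J+1$. ∎

## 3. Near nesting

Write $B_j=B_{I_j}$ and $B=B_S=\sum_jB_j$. Fix any sizes $1\le k_j\le N$. Let $P_j$ and $P$ be the orthogonal projections onto $E_j(k_j)$ and $\Psi$, and put
$$
\alpha=\sum_j\bigl(1-\lambda_{k_j-1}(I_j)\bigr),\qquad \beta=\sum_j\lambda_{k_j}(I_j).
$$

**Lemma 2.**

(i) *Every unit vector $x\in\mathbb C^N$ satisfies $x^*Bx\le\|Px\|^2+\beta$.*

(ii) *Every unit vector $x\in\Psi$ satisfies $x^*(\mathrm{Id}-B)x\le\alpha$. If $\alpha<1$, then $\dim\Psi=\sum_jk_j$.*

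*Proof.* (i) Each $P_j$ commutes with $B_j$, so $H=\sum_jP_jB_j$ satisfies $0\le H\le B\le\mathrm{Id}$ and $B-H\le\beta\,\mathrm{Id}$. The range of $H$ lies in $\Psi$, so $H=PHP\le P$. Hence $B\le P+\beta\,\mathrm{Id}$.

(ii) Choose unit vectors $y_j\in E_j(k_j)$ whose span contains $x$, and let $Q$ be the orthogonal projection onto this span. Since $Q\ge xx^*$ and $Q\ge y_jy_j^*$,
$$
0\le x^*(\mathrm{Id}-B)x\le\operatorname{tr}\bigl(Q(\mathrm{Id}-B)\bigr)\le\operatorname{rank}Q-\sum_jy_j^*B_jy_j\le\operatorname{rank}Q-J+\alpha\le\alpha .
$$
If $\alpha<1$, the same chain forces $\operatorname{rank}Q=J$ for every choice of the $y_j$. So the sum defining $\Psi$ is direct. ∎

**Proof of (B).** Let $1\le r\le N$. For a unit vector $x\in\Phi_r$, part (i) gives
$$
\operatorname{dist}(x,\Psi)^2=1-\|Px\|^2\le1-\lambda_{r-1}(S)+\beta .\tag{4}
$$
For a unit vector $x\in\Psi$, expanding in eigenvectors of $B$ and using (ii) gives
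$$
(1-\lambda_r(S))\operatorname{dist}(x,\Phi_r)^2\le x^*(\mathrm{Id}-B)x\le\alpha .\tag{5}
$$
Use (4) with $k_j=k_j^+$ and $r=K^-$. Use (5) with $k_j=k_j^-$ and $r=K^+$. By (A), applied to $S$ and to each $I_j$, the quantities $1-\lambda_{K^--1}(S)$, $\beta$, $\lambda_{K^+}(S)$ and $\alpha$ are exponentially small. ∎

## 4. Uniform approximation

**Lemma 3.** *Let $I$ be an arc of length $w$. For all $f\in I$ and $x\in\mathbb C^N$,*
$$
w\,|\hat x(f)|^2\le N^2\int_I|\hat x|^2 .
$$

*Proof.* It suffices to treat an endpoint $f$, since in general we can cut $I$ at $f$ and add the two inequalities. Modulating $x$ translates $|\hat x|$, and conjugating $x$ reflects it. So we may assume $I=[0,w]$ and $f=w$, with $0<w\le1$.

The matrix $A(w)=B_{[0,w]}$ is positive definite, because a nonzero polynomial has finitely many zeros. Its derivative is $A'(w)=e_we_w^*$. By Cauchy–Schwarz and the formula $(\log\det A)'=\operatorname{tr}(A^{-1}A')$,
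$$
|\hat x(w)|^2\le(e_w^*A^{-1}e_w)(x^*Ax)=(\log\det A)'(w)\int_0^w|\hat x|^2 .
$$
The integral form of the Cauchy–Binet formula and Vandermonde's determinant give
$$
\det A(w)=\frac1{N!}\int_{[0,w]^N}\bigl|\det[e_{t_1}\cdots e_{t_N}]\bigr|^2dt
=\frac{w^N}{N!}\int_{[0,1]^N}\prod_{a<b}4\sin^2\bigl(\pi w(s_a-s_b)\bigr)\,ds .
$$
The function $(\sin u)/u$ is nonnegative and decreasing on $(0,\pi]$. So each of the $N(N-1)/2$ factors, divided by $w^2$, is nonincreasing in $w\in(0,1]$. Hence $w^{-N^2}\det A(w)$ is nonincreasing, which says that $(\log\det A)'(w)\le N^2/w$. ∎

**Proof of (C).** The distance from $e_f$ to $E_j(k)$ is the maximum of $|\hat x(f)|$ over $x\perp E_j(k)$ with $\|x\|\le1$. Every such $x$ has $\int_{I_j}|\hat x|^2\le\lambda_k(I_j)$. By Lemma 3,
$$
\operatorname{dist}(e_f,E_j(k))^2\le\frac{N^2}{w_j}\,\lambda_k(I_j)\qquad(f\in I_j,\ 0\le k\le N).\tag{6}
$$
Take $k=k_j^+$, note that $E_j(k_j^+)\subset\Psi^+$, and apply (A) to $I_j$. ∎

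This completes the proof of the theorem.

## 5. Comparison with the constants of Zhu and Wakin

The explicit rate in Lemma 1 is not meant to be sharp, and [ZW] specifies no rate. Instead it states its bounds through constants $C_1,\dots,C_4$, depending on $(W,\epsilon)$, such that a single band $I$ of length $2W$ satisfies
$$
1-\lambda_{k^--1}(I)\le C_1e^{-C_2N}\quad(N\ge N_0),\qquad \lambda_{k^+}(I)\le C_3e^{-C_4N}\quad(N\ge N_1).
$$
Part (A) shows that such constants exist. We now check that our inequalities give the bounds of [ZW] for *any* valid choice of them. Taking maxima and minima over the bands, put
$$
a=(\max C_1)\,e^{-(\min C_2)N},\qquad b=J(\max C_3)\,e^{-(\min C_4)N}.
$$
For large $N$, we have $\alpha\le Ja$ for the sizes $k_j^-$, and $\beta\le b$ for the sizes $k_j^+$.

**Theorem 3.4.** Lemma 2 and the min–max principle give
$$
1-\lambda_{K^--1}(S)\le Ja,\qquad\lambda_{K^+}(S)\le b .
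$$
The second bound is theirs. The first improves their bound, which is a constant times $N^2\sqrt a$.

**Theorem 3.6.** The sine of the subspace angle $\Theta$ in [ZW] is the largest distance from a unit vector of the smaller space to the larger space. Their dictionary lies in $\Psi^-$, so (5) gives $\sin^2\Theta\le Ja/(1-b)$. Their bound on $\sin^2\Theta$ has the larger order $N\sqrt a$.

A single column $\psi\in E_j(k_j^-)$ has $\psi^*(\mathrm{Id}-B)\psi\le\psi^*(\mathrm{Id}-B_j)\psi\le a$. Hence $\operatorname{dist}(\psi,\Phi_{K^+})^2\le a/(1-b)$, which is below their bound $2a/(1-a-b)^2$.

**Theorem 3.7 and Corollary 3.8.** For arbitrary sizes $k_j$, Lemma 2(i) shows that the $l$-th unit eigenvector $u_l$ of $B$ satisfies
$$
\|Pu_l\|\ge\|Pu_l\|^2\ge\lambda_l(S)-\beta .
$$
Theorem 3.7 has the larger quantity $\sum_j\sum_{n\ge k_j}\lambda_n(I_j)$ in place of $\beta$.

In the setting of Corollary 3.8, (4) gives $\sin^2\Theta\le Ja+b$. For large $N$ this is at most their $\kappa_2=\text{const}\cdot N^2\sqrt a+Nb$, and $\cos^2\Theta\ge1-\kappa_2$ implies both inequalities of that corollary.

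**Theorem 3.9 and Corollary 3.10.** Let $I$ be a band of length $2W$, and put $W'=\frac12-W$ and $\epsilon'=\epsilon W/W'$. Let $k$ be $2NW(1+\epsilon)$, rounded in either direction. We may assume $k<N$, since otherwise the error is zero. Then $0\le N-1-k\le2NW'(1-\epsilon')$. By (6) and (1), for all $f\in I$ and $N\ge N_0(W',\epsilon')$,
$$
\operatorname{dist}(e_f,E(k))^2\le\frac{N^2}{2W}\bigl(1-\lambda_{N-1-k}(I^c)\bigr)\le\frac{C_1(W',\epsilon')}{2W}\,N^2e^{-C_2(W',\epsilon')N}.
$$
This is Theorem 3.9, with the same exponent and threshold, and with $N^2$ in place of $N^{5/2}$. Taking the worst band gives Corollary 3.10.

## Appendix. The other results of Zhu and Wakin

Nothing above depends on this appendix. For completeness it gives condensed proofs of the remaining theorems of [ZW]. The ideas here are theirs and Landau's [L].

**Multiband signals (Theorem 3.11 and Corollary 3.12).** The random sample vector $x$ of Theorem 3.11 has mean zero and covariance $B/|S|$. Since $P\ge P_j$,
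$$
\mathbb E\|x-Px\|^2=\frac1{|S|}\sum_j\operatorname{tr}\bigl((\mathrm{Id}-P)B_j\bigr)\le\frac1{|S|}\sum_j\sum_{n\ge k_j}\lambda_n(I_j).
$$
For a deterministic signal $x=\int_Sh(f)e_f\,df$, Cauchy–Schwarz gives $\|x-Px\|^2\le\|h\|_{L^2(S)}^2\sup_{f\in S}\operatorname{dist}(e_f,\Psi)^2$, and (6) applies.

**Width of the transition (Theorem 3.2).** Let $N\ge2$. The Fourier coefficients $c_n$ of the indicator function of $I_j$ satisfy $\sum|c_n|^2=w_j$, and $|c_n|\le1/(\pi|n|)$ for $n\ne0$. Therefore
$$
\operatorname{tr}(B_j-B_j^2)=\sum_{n\in\mathbb Z}\min(|n|,N)\,|c_n|^2\le\frac2{\pi^2}\Bigl(\log(N-1)+\frac{2N-1}{N-1}\Bigr)=:L .
$$
Since $\operatorname{tr}(B_jB_{j'})\ge0$, we get $\sum_l\lambda_l(S)(1-\lambda_l(S))\le JL$. So for $0<\tau<\frac12$, at most $JL/(\tau(1-\tau))$ eigenvalues lie in $[\tau,1-\tau]$.

**Crossing of $1/2$ (Theorem 3.3).** Consider the $N$ open arcs of length $1/N$ centred at the points $n/N$, which we call cells. Suppose $\iota_+$ cells meet $S$ and $\iota_-$ cells lie in $S$. Let $g(u)=\cos(\pi Nu)$ for $|u|\le1/(2N)$, and $g(u)=0$ otherwise. Given $x$, define $y\in\mathbb C^N$ by
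$$
\hat y(t)=\int\hat x(t+u)\,e^{\pi i(N-1)u}g(u)\,du .
$$
Then $y_n=x_n\int g(u)\cos(\pi(N-1-2n)u)\,du$, and this integral is at least $\int g^2=1/(2N)$. If $\hat y$ vanishes at the centres of the cells that meet $S$, then Parseval and Cauchy–Schwarz give
$$
\frac{\|x\|^2}{4N^2}\le\|y\|^2=\frac1N\sum_{n=0}^{N-1}|\hat y(n/N)|^2\le\frac1{2N^2}\int_{S^c}|\hat x|^2 .
$$
By min–max, $\lambda_{\iota_+}(S)\le\frac12$. Applying this to $S^c$ and using (1) gives $\lambda_{\iota_--1}(S)\ge\frac12$ when $\iota_-\ge1$.

The accompanying count in [ZW],
$$
\lfloor N|S|\rfloor-2J+2\le\iota_-\le\iota_+\le\lceil N|S|\rceil+2J-2,
$$
requires first translating $S$ so that one band starts at a cell boundary. This does not change the eigenvalues. Each of the other $2J-1$ endpoints then contributes a rounding error smaller than 1, which gives the count.

## References

[BBK] M. Boulsane, N. Bourguiba, A. Karoui, *Discrete prolate spheroidal wave functions: further spectral analysis and some related applications*, J. Sci. Comput. 82 (2020).

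[DW] M. A. Davenport, M. B. Wakin, *Compressive sensing of analog signals using discrete prolate spheroidal sequences*, Appl. Comput. Harmon. Anal. 33 (2012); arXiv:1109.3649.

[E] T. Erdélyi, *Inequalities for exponential sums*, arXiv:1602.02315.

[GHM] L. Gomez, H. Huber, A. Mayeli, *Displacement structure and eigenvalue bounds for multiband prolate matrices*, arXiv:2610.32082.

[HT] H. D. Helms, J. B. Thomas, *Truncation error of sampling-theorem expansions*, Proc. IRE 50 (1962), 179–184.

[K1] A. Kulikov, *Exponential lower bound for the eigenvalues of the time-frequency localization operator before the plunge region*, arXiv:2306.12430.

[K2] A. Kulikov, *Sharp estimates for eigenvalues of localization operators before the plunge region*, arXiv:2603.07407.

[KL] A. Kulikov, M. Dam Larsen, *Sharp estimates for eigenvalues of localization operators with applications to area laws*, arXiv:2603.23832.

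[KRD] S. Karnik, J. Romberg, M. A. Davenport, *Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences*, Appl. Comput. Harmon. Anal. 55 (2021), 97–128.

[L] H. J. Landau, *On the density of phase-space expansions*, IEEE Trans. Inform. Theory 39 (1993), 1152–1156.

[ROAST] Z. Zhu, S. Karnik, M. B. Wakin, M. A. Davenport, J. Romberg, *ROAST: Rapid orthogonal approximate Slepian transform*, arXiv:1712.04613.

[S] D. Slepian, *Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: the discrete case*, Bell System Tech. J. 57 (1978), 1371–1430.

[ZW] Z. Zhu, M. B. Wakin, *Approximating sampled sinusoids and multiband signals using multiband modulated DPSS dictionaries*, J. Fourier Anal. Appl. 23 (2017); arXiv:1507.00029.
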